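\documentclass[11pt,reqno]{amsproc}

\title[On the one-sided Kato criterion]{On the one-sided Kato criterion for the inviscid limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{times}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\HH{{\mathbb H}}
\def\ue{{\bar u}}
\def\pe{{\bar p}}
\def\we{{\bar\omega}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{abstract}
Constantin, Kukavica, and Vicol showed that the inviscid limit of the two-dimensional Navier-Stokes equations holds in the energy norm if the Euler flow has no back-flow at the wall and the Navier-Stokes vorticity is not too negative in a thin layer. We give a short proof of this theorem, with the same rate. Testing the vorticity equation with one explicit scalar function replaces the vorticity at the wall by its average across the layer, and the hypotheses bound this average directly. The argument also removes the logarithm from the width of the layer.
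\end{abstract}

\maketitle

\section{Introduction}

Let $\HH=\{x\in\RR^2\colon x_2>0\}$, and let $u$ and $\ue$ solve the Navier-Stokes and Euler equations
\begin{align}
&\partial_t u+u\cdot\nabla u+\nabla p=\nu\Delta u, &&\nabla\cdot u=0, &&u|_{\partial\HH}=0, \label{eq:NS}\\
&\partial_t \ue+\ue\cdot\nabla\ue+\nabla\pe=0, &&\nabla\cdot\ue=0, &&\ue_2|_{\partial\HH}=0, \label{eq:E}
\end{align}
with the same initial datum $u_0$. All variables are dimensionless, and $0<\nu\le1$. We write
\[
\omega=\curl u=\partial_1u_2-\partial_2u_1,\qquad \we=\curl\ue,\qquad U=\ue_1|_{\partial\HH},\qquad U_0=U|_{t=0}.
\]
The inviscid limit is said to hold on $[0,T]$ if
\begin{equation}
\|u-\ue\|_{L^\infty(0,T;L^2)}\to0\quad\mbox{as}\quad\nu\to0. \label{eq:limit}
\end{equation}

The limit \eqref{eq:limit} is known for a short time when the data are analytic, at least near the wall \cite{SC,Maekawa,KVW}; see \cite{MM} for a survey. For data of finite smoothness one has conditional results. Kato \cite{Kato} proved that \eqref{eq:limit} is equivalent to the vanishing of the energy dissipation in a layer of width proportional to $\nu$. Variants of his criterion appear in \cite{TW,Kelliher07,CEIV}, and the boundary layer correctors used to prove them are compared in \cite{Kelliher23}. Other results are based on the behavior of $\nu\omega$ at the wall itself \cite{BT,Kelliher17,VY}.

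Motivated by the sign conditions in Oleinik's theory of the Prandtl equations \cite{Oleinik}, Constantin, Kukavica, and Vicol \cite{CKV} found a criterion which restricts the vorticity from one side only. Our purpose is to give a simpler proof of their main theorem, which we state in a slightly more general form.

\begin{theorem}\label{thm:main}
Let $T,K>0$ and $s>2$. Let
\[
\ue\in L^\infty(0,T;H^s),\qquad u\in C([0,T];L^2)\cap L^\infty_{\rm loc}((0,T];H^s)
\]
be classical solutions of \eqref{eq:E} and \eqref{eq:NS} with the same initial datum. Given positive functions $M_\nu(t)$ with $\int_0^TM_\nu\,dt\to0$ as $\nu\to0$, set $\tau(t)=\min\{t,1\}$ and
\begin{equation}
\Gamma_\nu(t)=\left\{x\in\HH\colon x_2\le\frac{\nu\tau(t)}{K}\log\frac{K}{M_\nu(t)\tau(t)}\right\}. \label{eq:layer}
\end{equation}
Suppose that $U\ge0$ on $\RR\times[0,T]$, and that for some $r\in[1,\infty]$, all small $\nu$, and all $t\in(0,T]$,
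\begin{equation}
\nu^{(r-1)/r}\left\|\left(\omega+\frac{M_\nu(t)}{\nu}\right)_-\right\|_{L^r(\Gamma_\nu(t))}\le\tau(t)^{1/r}M_\nu(t), \label{eq:hyp}
\end{equation}
where $f_-=\min\{f,0\}$. Then \eqref{eq:limit} holds. If $U_0\in L^1(\RR)$, which is automatic when $u\in L^\infty(0,T;H^s)$, then for all small $\nu$
\begin{equation}
\|u-\ue\|_{L^\infty(0,T;L^2)}^2\le C\left(\nu T+\int_0^TM_\nu(t)\,dt\right), \label{eq:rate}
\end{equation}
with $C$ depending only on $\ue$, $T$, and $K$.
\end{theorem}

\begin{remark}
In \cite{CKV} the constant $K$ is large and $u\in L^\infty(0,T;H^s)$. In that case $u_0\in H^1_0$, so that $U_0=0$. Thus Theorem~\ref{thm:main} contains the original statement, including its rate. We require less of $u$ at $t=0$ in order to admit data with $U_0\neq0$. These are the data of interest, since $U_0=0$ and $U\ge0$ force $U\equiv0$; see \eqref{eq:Kelvin}. The proof in \cite{CKV} uses the $L^1$ norm of $U$ as well. When $U_0\notin L^1$ we prove convergence but claim no rate.
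\end{remark}

\begin{remark}
The logarithm in \eqref{eq:layer} is not needed. The proof uses \eqref{eq:hyp} only in a strip $x_2<\kappa\nu\tau(t)$, where the constant $\kappa>0$ may be taken as small as we like. Hence the theorem remains true with $\Gamma_\nu(t)$ replaced by $\{0<x_2<c\nu\tau(t)\}$, for any fixed $c>0$.
\end{remark}

The proof in \cite{CKV} subtracts from $u-\ue$ a divergence-free corrector with two length scales and an exponential tail, and then estimates, component by component, its interactions with $u$, with $\ue$, and with itself. We leave $u-\ue$ uncorrected. Its energy equation has one difficult term, $\nu\int_{\partial\HH}\omega U$, which we compute by testing the vorticity equation with $\psi=g(x_2,t)\,\ue_1$. The factor $\ue_1$ provides the decay at infinity, so $g$ need not return to zero. We may therefore choose $-\partial_2^2g$ to be exactly the normalized indicator function of the layer. The errors then form a single function paired with $\omega$, and one $L^2$ estimate disposes of them.

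Several ingredients are borrowed. The energy equation, the time-dependent width, and the use of a monotone profile to exploit the sign conditions come from \cite{CKV}. The field $\nabla^\perp\psi$ is a layer of Kato's type, and the nonlinear term is absorbed by the dissipation through a Poincar\'e inequality, as in \cite{Kato}. The piecewise linear profile $\partial_2g$ is familiar from the background flow method \cite{DC}. The closest argument is that of Bardos and Nguyen \cite{BN} for compressible flows. Following \cite{BT}, they reduce the problem to the stress at the wall, and then test the momentum equation with a monotone cutoff of a tangential field. They assume a pointwise lower bound on the vorticity and give no rate. Their test field is not divergence free, and they control the resulting pressure term by a bound on the density, a step which is unavailable for \eqref{eq:NS}. Our contribution is the choice of $\psi$ and the resulting calculation in terms of the vorticity.

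Section~\ref{sec:proof} contains the whole proof for integrable $U$, which is the case covered by the argument of \cite{CKV}. Section~\ref{sec:trace} deals with the integrability of $U$, and Section~\ref{sec:curved} with bounded domains.

\section{Proof of Theorem~\ref{thm:main} for an integrable trace}
\label{sec:proof}

In this section we assume that $U\in L^\infty(0,T;L^1(\RR))$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\HH)$, and we set
\[
v=u-\ue,\qquad M=M_\nu,\qquad \nabla^\perp=(-\partial_2,\partial_1),\qquad S_\delta=\RR\times(0,\delta),\qquad f^b(x)=f(x_1,0).
\]
Constants $C$ do not depend on $\nu$, $u$, or $M$, and differential relations hold for almost every $t>0$. We use the embedding $H^s\subset H^2\cap W^{1,\infty}$, the standard relations
\[
\|u\|\le\|u_0\|,\qquad \|\nabla u\|=\|\omega\|,\qquad \|\partial_t\ue\|\le\|\ue\cdot\nabla\ue\|,
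\]
and the Poincar\'e inequality
\begin{equation}
\|f-f^b\|_{L^2(S_\delta)}\le\delta\|\partial_2f\|. \label{eq:P}
\end{equation}

\subsection*{Energy equation}
Since $\Delta u=\nabla^\perp\omega$, we have
\[
\partial_tv+u\cdot\nabla v+v\cdot\nabla\ue+\nabla(p-\pe)=\nu\nabla^\perp\omega,\qquad v|_{\partial\HH}=(-U,0).
\]
Multiplying by $v$ and integrating by parts gives
\[
\frac12\frac{d}{dt}\|v\|^2+\nu\|\omega\|^2=\nu(\omega,\we)-(v\cdot\nabla\ue,v)-\nu\int_{\partial\HH}\omega U,
\]
and therefore
\begin{equation}
\frac12\frac{d}{dt}\|v\|^2+\frac{3\nu}{4}\|\omega\|^2\le C\|v\|^2+C\nu-\nu\int_{\partial\HH}\omega U. \label{eq:energy}
\end{equation}

\subsection*{The vorticity at the wall}
The following lemma says that, up to a time derivative and an admissible error, $\omega$ in the last integral may be replaced by its average across $S_\delta$. In this section we need it only for $V=\ue_1$.

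\begin{lemma}\label{lem:wall}
Let $V\in L^\infty(0,T;H^2\cap W^{1,\infty})$ with $\partial_tV\in L^\infty(0,T;L^2)$. Let $\delta(t)$ be Lipschitz and positive for $t>0$, with $\delta\le\nu$, $|\dot\delta|\le\nu$, and $8\delta\|V\|_{L^\infty}\le\nu$. Then there is a locally Lipschitz function $J$ on $(0,T]$ such that
\begin{gather}
\left|\frac{dJ}{dt}-\nu\int_{\partial\HH}\omega V+\frac{\nu}{\delta}\int_{S_\delta}\omega V^b\right|\le\frac\nu4\|\omega\|^2+C\nu, \label{eq:wall}\\
|J|\le\frac18\|v\|^2+C\delta, \label{eq:J}
\end{gather}
where $C$ depends only on $\ue$ and on the above norms of $V$.
\end{lemma}

\begin{proof}
Set
\[
g(x_2,t)=\int_0^{x_2}\max\Big\{1-\frac{y}{\delta(t)},0\Big\}\,dy,\qquad \psi=gV,\qquad J=(\omega,\psi).
\]
With primes denoting derivatives in $x_2$, we have
\[
0\le g\le\delta,\qquad |\partial_tg|\le|\dot\delta|,\qquad 0\le g'\le{\bf 1}_{S_\delta},\qquad g''=-\delta^{-1}{\bf 1}_{S_\delta}.
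\]
On the wall, $\psi=0$ and $\partial_2\psi=V$. Testing $\partial_t\omega+u\cdot\nabla\omega=\nu\Delta\omega$ with $\psi$ therefore gives
\begin{equation}
\frac{dJ}{dt}=\nu\int_{\partial\HH}\omega V+(\omega,\partial_t\psi+u\cdot\nabla\psi+\nu\Delta\psi). \label{eq:test}
\end{equation}
This is justified because, away from $t=0$, the functions $\omega$, $\partial_t\omega$, $\psi$, $\partial_t\psi$ are bounded in $H^1$, $H^{-1}$, $H^2\cap H^1_0$, $L^2$ respectively. By the product rule, $\partial_t\psi+u\cdot\nabla\psi+\nu\Delta\psi=\nu g''V^b+R$, where
\[
R=(\partial_tg)V+g\,(\partial_tV+u\cdot\nabla V+\nu\Delta V)+2\nu g'\partial_2V+\nu g''(V-V^b)+g'u_2V.
\]
The first three terms of $R$ have $L^2$ norm at most $C\nu$, by the bounds on $g$ and $\|u\|\le\|u_0\|$. By \eqref{eq:P}, the fourth has norm at most $\nu\|\partial_2V\|$, and the fifth has norm at most $\delta\|V\|_{L^\infty}\|\partial_2u_2\|\le\frac\nu8\|\omega\|$. Hence
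\[
|(\omega,R)|\le C\nu\|\omega\|+\frac\nu8\|\omega\|^2\le\frac\nu4\|\omega\|^2+C\nu,
\]
which is \eqref{eq:wall}.

Next, $\|\psi\|\le C\delta$ and $\|\nabla\psi\|\le\delta\|\nabla V\|+\|V\|_{L^2(S_\delta)}\le C\delta^{1/2}$, by \eqref{eq:P} and the trace inequality. Since $\omega=\we+\curl v$ and $\psi$ vanishes on the wall,
\[
|J|=|(\we,\psi)-(v,\nabla^\perp\psi)|\le C\delta+C\delta^{1/2}\|v\|,
\]
and \eqref{eq:J} follows.
\end{proof}

\subsection*{Estimate for the layer average}
We choose
\[
\delta=\kappa\nu\tau,\qquad \kappa=\big(1+K+8\|\ue\|_{L^\infty_{t,x}}\big)^{-1},
\]
and claim that
\begin{equation}
-\frac\nu\delta\int_{S_\delta}\omega U\le\frac\nu8\|\omega\|^2+CM. \label{eq:average}
\end{equation}
If $M\tau\le K/e$, then the logarithm in \eqref{eq:layer} is at least $1$, so $S_\delta\subset\Gamma_\nu$. Let $r'$ be the conjugate exponent of $r$. Using $U\ge0$, H\"older's inequality, and \eqref{eq:hyp}, we get
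\begin{align*}
-\frac\nu\delta\int_{S_\delta}\omega U
&\le M\|U\|_{L^1(\RR)}+\nu\delta^{-1/r}\big\|(\omega+M/\nu)_-\big\|_{L^r(S_\delta)}\|U\|_{L^{r'}(\RR)}\\
&\le M\big(\|U\|_{L^1(\RR)}+\kappa^{-1/r}\|U\|_{L^{r'}(\RR)}\big)\le CM.
\end{align*}
If $M\tau>K/e$, then $\nu/\delta=1/(\kappa\tau)\le CM$, and \eqref{eq:average} follows from the Cauchy-Schwarz inequality
\begin{equation}
\frac\nu\delta\left|\int_{S_\delta}\omega U\right|\le\nu\delta^{-1/2}\|\omega\|\,\|U\|_{L^2(\RR)}\le\frac\nu8\|\omega\|^2+\frac{2\nu}{\delta}\|U\|_{L^2(\RR)}^2. \label{eq:CS}
\end{equation}

\subsection*{Conclusion of the proof}
Apply Lemma~\ref{lem:wall} with $V=\ue_1$ and this $\delta$, and let $E=\frac12\|v\|^2+J+C\delta$, with $C$ as in \eqref{eq:J}. Then $E\ge\frac14\|v\|^2$, and $E(t)\to0$ as $t\to0$. Adding \eqref{eq:energy}, \eqref{eq:wall}, and \eqref{eq:average}, and using $\dot\delta\le\nu$, we find
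\[
\frac{dE}{dt}\le CE+C(\nu+M).
\]
Gr\"onwall's inequality gives \eqref{eq:rate}, and hence \eqref{eq:limit}. \qed

\section{Integrability of the Euler trace}
\label{sec:trace}

To finish the proof of Theorem~\ref{thm:main}, we show that the assumption of Section~\ref{sec:proof} follows from $U_0\in L^1$, and that \eqref{eq:limit} holds without it.

\subsection*{Conservation of circulation}
For a compactly supported Lipschitz function $\varphi$ on $\RR^2$, integration by parts and the transport equation for $\we$ give
\[
\int_{\partial\HH}U\varphi=(\we,\varphi)+(\ue,\nabla^\perp\varphi),\qquad \frac{d}{dt}(\we,\varphi)=(\we,\ue\cdot\nabla\varphi).
\]
Thus $|\int_{\partial\HH}(U(t)-U_0)\varphi|\le C\|\nabla\varphi\|$. Let $\varphi$ equal $1$ for $|x|\le L$, $2-\log|x|/\log L$ for $L\le|x|\le L^2$, and $0$ otherwise. As $L\to\infty$, $\varphi$ increases to $1$ and $\|\nabla\varphi\|^2=\pi/\log L\to0$. Since $U\ge0$, monotone convergence yields Kelvin's theorem in the form
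\begin{equation}
\|U(t)\|_{L^1(\RR)}=\|U_0\|_{L^1(\RR)},\qquad 0\le t\le T. \label{eq:Kelvin}
\end{equation}
So Section~\ref{sec:proof} applies whenever $U_0\in L^1$.

\subsection*{Traces which are not integrable}
Fix $L>0$ and a cutoff $\chi(x_1)\in C_c^\infty(\RR;[0,1])$ equal to $1$ on $[-L,L]$. We apply Lemma~\ref{lem:wall} twice: with $V=\chi\ue_1$ and $\delta=\kappa\nu\tau$, and with $V=(1-\chi)\ue_1$ and $\delta=\kappa\nu$. Call the resulting functions $J_1$ and $J_2$.

The first layer average obeys \eqref{eq:average} with a constant $C_L$, because $\chi U$ is nonnegative and bounded in $L^1\cap L^\infty$. For the second we use \eqref{eq:CS}, with $(1-\chi)U$ in place of $U$. The four multiples of $\|\omega\|^2$ add up to the $\frac{3\nu}4\|\omega\|^2$ available in \eqref{eq:energy}. Hence, for $C_L$ large, $E=\frac12\|v\|^2+J_1+J_2+C_L\nu$ satisfies $E\ge\frac14\|v\|^2$, $\limsup_{t\to0}E\le2C_L\nu$, and
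\[
\frac{dE}{dt}\le CE+C_L(\nu+M)+\frac2\kappa\int_{|x_1|>L}U^2\,dx_1,
\]
where $C$ is independent of $L$. By Gr\"onwall's inequality,
\[
\limsup_{\nu\to0}\|v\|_{L^\infty(0,T;L^2)}^2\le C\int_0^T\!\!\int_{|x_1|>L}U^2\,dx_1\,dt.
\]
The right side tends to $0$ as $L\to\infty$, which proves \eqref{eq:limit}. \qed

\section{Curved domains}
\label{sec:curved}

The same test function gives the version of the theorem for bounded domains, also due to \cite{CKV}. Let $\Omega\subset\RR^2$ be smooth and bounded, with outer normal $n$. Set $n^\perp=(-n_2,n_1)$ and $d(x)=\dist(x,\partial\Omega)$. The boundary conditions are now $u=0$ and $\ue\cdot n=0$, and $U=\ue\cdot n^\perp$ on $\partial\Omega$.

\begin{theorem}\label{thm:curved}
Suppose that the hypotheses of Theorem~\ref{thm:main} hold in $\Omega$, with $d(x)$ in place of $x_2$ in \eqref{eq:layer}. Then \eqref{eq:limit} and \eqref{eq:rate} hold, with $C$ depending also on $\Omega$.
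\end{theorem}

\begin{proof}
Let $S_\delta=\{x\in\Omega\colon d(x)<\delta\}$, and let $f^b(x)$ be the value of $f$ at the boundary point nearest to $x$. For $\delta\le\nu$ and $\nu$ small, $d$ is smooth up to the boundary of $S_\delta$, and the Jacobian of the normal coordinates lies between $1/2$ and $2$. Therefore
\begin{equation}
\|f-f^b\|_{L^2(S_\delta)}\le2\delta\|\nabla f\|,\qquad \|f^b\|_{L^q(S_\delta)}\le(2\delta)^{1/q}\|f\|_{L^q(\partial\Omega)},\quad 1\le q\le\infty. \label{eq:collar}
\end{equation}
The derivation of \eqref{eq:energy} is unchanged.

Extend $n$ to a smooth field on $\overline\Omega$ with $|n|\le1$. Take $V=\ue\cdot n^\perp$, $\delta=\kappa\nu\tau/2$, and $\psi=g(d,t)V$. Since $g(d,t)$ is constant in $x$ outside $S_\delta$, we have $\psi\in H^2\cap H^1_0$, and $-\partial_n\psi=U$ on $\partial\Omega$. Thus \eqref{eq:test} holds, and the remainder becomes
\[
R=(\partial_tg)V+g\,(\partial_tV+u\cdot\nabla V+\nu\Delta V)+\nu g'(2\nabla d\cdot\nabla V+V\Delta d)+\nu g''(V-V^b)+g'(u\cdot\nabla d)V.
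\]
By \eqref{eq:collar}, we again have $\|R\|\le C\nu+\frac\nu8\|\omega\|$ and $\|\nabla\psi\|\le C\delta^{1/2}$, so \eqref{eq:wall} and \eqref{eq:J} hold. The trace $U$ is bounded in $L^1\cap L^\infty(\partial\Omega)$, and the second inequality in \eqref{eq:collar} changes only the constants in the proof of \eqref{eq:average}. Gr\"onwall's inequality for $E=\frac12\|v\|^2+J+C\delta$ now gives \eqref{eq:rate}, as in Section~\ref{sec:proof}.
\end{proof}

\end{document}
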